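# Differential operators invariant under the derived group of an affine spherical variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group with derived group $G'$. We determine the algebra $\mathbf D(X)^{G'}$ by explicit generators and relations for every smooth affine spherical $G$-variety $X$, and for every normal affine embedding of an affine spherical homogeneous space. This covers all multiplicity free spaces. The proof uses no classification. We also show that Rubenthaler's presentation for multiplicity free spaces with one dimensional quotient needs an extra hypothesis, and we find the exact one.

## 1. Introduction

### 1.1. Previous results

We work over $\mathbb C$ and write $\mathbf D(X)$ for the ring of differential operators on $X$.

A *Smith algebra* [Sm] over a commutative ring $Z$ has generators $x,y,e$ and relations $[e,x]=nx$, $[e,y]=-ny$, $[y,x]=f(e)$, where $f\in Z[t]$ and $n\ge1$. If $f(t)=u(t+n)-u(t)$, imposing $xy=u(e)$ and $yx=u(e+n)$ gives a quotient $U(Z,u,n)$.

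Let $V$ be a multiplicity free space with one dimensional quotient, so that $\mathbb C[V]^{G'}=\mathbb C[\Delta_0]$. Rubenthaler's theorem [R1, R2] states that $\mathbf D(V)^{G'}\cong U(Z,u,\deg\Delta_0)$. Here $Z$ is the centre, and $x,y,e$ correspond to $\Delta_0$, $\Delta_0(\partial)$ and the Euler operator. Levasseur [Le] had described the quotient formed by the radial components. Later work on radial components, such as [BLNS, Na], concerns this quotient and not the whole algebra.

For general spherical $X$, Knop [K2] determined the commutative subalgebra $\mathbf D(X)^G$. When $G$ is a torus, $\mathbf D(X)$ was described by Musson [Mu]. I know of no earlier description of $\mathbf D(X)^{G'}$ for all multiplicity free spaces.

Rubenthaler's statement fails for some reducible $V$. Let $G=GL_2\times GL_1$ act on $\mathbb C^2\oplus\mathbb C^2$ by $(g,t)(x,y)=(t^{-1}gx,gy)$. This space is multiplicity free, and its $G'$-invariants are generated by $x_1y_2-x_2y_1$. The operators
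$$x_1\partial_{y_1}+x_2\partial_{y_2},\qquad y_1\partial_{x_1}+y_2\partial_{x_2}$$
are $G'$-invariant and commute with the Euler operator, but not with each other. In $U(Z,u,n)$ the centralizer of $e$ is commutative, so the presentation cannot hold.

The argument in §2.2 of the arXiv version of [R2] assumes that a rational Borel eigenfunction whose weight is a character of $G$ is $G$-semi-invariant. Here $x_1/y_1$ is a counterexample. Such weights are exactly what a general theorem must account for.

### 1.2. The new results

Fix a Borel subgroup $B\subset G$ and a maximal torus $T\subset B$. Let $X$ be an affine spherical $G$-variety, so $X$ is normal and has an open $B$-orbit $X^\circ$. Fix $x_0\in X^\circ$. We use the following data.

- $\Lambda$ is the lattice of weights of $B$-eigenfunctions in $\mathbb C(X)$, $r$ is its rank, and $\mathfrak a=\Lambda\otimes\mathbb C$. The eigenfunction $f_\lambda$ of weight $\lambda$ is normalized by $f_\lambda(x_0)=1$.
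- $\mathbb C[X]=\bigoplus_{\lambda\in\Lambda^+}V_\lambda$, where $V_\lambda$ is simple with highest weight vector $f_\lambda$. The monoid $\Lambda^+$ generates $\Lambda$.
- $\mathcal B$ is the set of $B$-stable prime divisors of $X$. Each $D\in\mathcal B$ gives a linear form $v_D(\lambda)=\operatorname{ord}_Df_\lambda$.
- $W$ is the little Weyl group. Its *dot action* on $\mathfrak a$ is $w\cdot\lambda=w(\lambda+\rho_X)-\rho_X$. Here $\rho_X$ is the orthogonal projection to $\mathfrak a$ of the half sum $\rho$ of the positive roots, for a scalar product invariant under the Weyl group of $G$.
- $R\subset\mathbb C[\mathfrak a]$ is the algebra of dot-invariants.
- $\Gamma\subset\Lambda$ is the sublattice of weights that are characters of $G$, and $k$ is its rank.

Put $\mathcal B_\Gamma=\{D\in\mathcal B: v_D|_\Gamma\ne0\}$. Write $\bar\omega$ for the linear part of an affine function $\omega$. Define two finite sets of affine functions on $\mathfrak a$, without multiplicities:
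$$\Phi=\{\lambda\mapsto v_D(w\cdot\lambda): D\in\mathcal B_\Gamma,\ w\in W\},\qquad \Phi^+=\{\omega\in\Phi:\bar\omega\ge0\text{ on }\Lambda^+\}.$$
Let $[t]_n=t(t-1)\cdots(t-n+1)$ and $n^-=\max(0,-n)$. For integers $m,n$ define the polynomial
$$\kappa_{m,n}(t)=\frac{[t+n]_{m^-}\,[t]_{n^-}}{[t]_{(m+n)^-}}.$$
It equals $1$ if $mn\ge0$, and has degree $\min(|m|,|n|)$ otherwise.

**Theorem A.** *Suppose that $X$ is smooth, or more generally contains a nonempty smooth affine $G$-stable open subset. Let $A=\mathbf D(X)^{G'}$. For each $\chi\in\Gamma$ there is a unique $S_\chi\in A$ such that, for all $\lambda\in\Lambda$,*
$$S_\chi f_\lambda=b_\chi(\lambda)f_{\lambda+\chi},\qquad b_\chi=\prod_{\omega\in\Phi^+}[\omega]_{\bar\omega(\chi)^-}.\tag{1}$$
*Identify $\mathbf D(X)^G$ with $R$ through its eigenvalues on the $f_\lambda$. Then $(S_\chi)_{\chi\in\Gamma}$ is a basis of $A$ as a right $R$-module. For $a\in R$ and $\chi,\psi\in\Gamma$,*
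$$aS_\chi=S_\chi\,a(\,\cdot+\chi),\qquad S_\chi S_\psi=S_{\chi+\psi}\,c_{\chi,\psi},\qquad c_{\chi,\psi}=\prod_{\omega\in\Phi^+}\kappa_{\bar\omega(\chi),\bar\omega(\psi)}(\omega)\in R.\tag{2}$$

**Theorem B.** *Under the same hypothesis:*

1. *The centre $Z$ of $A$ consists of the elements of $R$ invariant under translation by $\Gamma$. It is a polynomial ring in $r-k$ variables, and $R$ is a polynomial ring in $k$ variables over $Z$.*
2. *$A$ has the explicit finite presentation (9) below.*
3. *For every maximal ideal $\mathfrak m\subset Z$, the algebra $A/\mathfrak mA$ is a central quotient of $\mathbf D(\mathbb C^{n}\times(\mathbb C^*)^k)^K$, where $n=|\Phi^+|$ and $K$ is an explicit torus. Thus it is one of the algebras of Musson and Van den Bergh [MV].*
4. *If $k=1$, then $A\cong U(Z,u,1)$ for an explicit $u$. If $k\ge2$, then $A$ is not a quotient of any Smith algebra over $Z$.*
5. *For a multiplicity free space $V$ with one dimensional quotient, Rubenthaler's presentation holds if and only if $k=1$. This is automatic for irreducible $V$. When $k=1$, the element $\Delta_0\Delta_0(\partial)\in R$ is a nonzero multiple of $\prod_{\omega\in\Phi}\omega$.*

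The remaining singular affine spherical varieties are not treated here.

Several ideas are borrowed. The $W$-translates of the $v_D$ are Knop's pseudoroots for multiplicity free spaces [K4], and they appear in Sakellaridis's $p$-adic formulas [Sa]. The multiplication rule (2) has the form familiar from torus invariants in Weyl algebras [MV]. Section 3 uses Popov's contractions [Po]. The variety $Y$ of Section 4 is a Guillemin–Sternberg symplectic cross-section, built from Knop's flats [K3].

## 2. Results used

A general reference is [Ti].

**(F1) Spherical roots** ([Br], [K3], [Ti, §§19–22]). A $G$-invariant valuation $v$ of $\mathbb C(X)$ is determined by the form $\lambda\mapsto v(f_\lambda)$. These forms fill the cone
$$\mathcal V=\{v\in\operatorname{Hom}(\Lambda,\mathbb Q):v(\gamma)\le0\text{ for all }\gamma\in\Sigma\}.$$
The set $\Sigma$ is linearly independent. Its elements are primitive in $\Lambda$ and are nonnegative combinations of simple roots of $G$.

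The orthogonal reflections $s_\gamma$, $\gamma\in\Sigma$, are the simple reflections of $W$. This group preserves $\Lambda$ and has $\mathcal V$ as a fundamental domain. It fixes $\Gamma$ pointwise.

For affine $X$, the cone $\mathbb Q_{\ge0}\Sigma$ is generated by the weights $\lambda+\lambda'-\nu$ with $V_\nu\subset V_\lambda V_{\lambda'}$.

**(F2) Colours** ([Lu], [Ti, §30.10]). For a simple root $\alpha$, let $\mathcal B(\alpha)$ be the set of $D\in\mathcal B$ that are not stable under the minimal parabolic $Q_\alpha$. If $\alpha\notin\Sigma$, every such $v_D$ is proportional to $\alpha^\vee|_{\mathfrak a}$. If $\alpha\in\Sigma$, then $\mathcal B(\alpha)=\{D^+,D^-\}$, with
$$v_{D^\pm}(\alpha)=1,\qquad v_{D^+}+v_{D^-}=\alpha^\vee|_{\mathfrak a}.$$
In the latter case it follows that
$$v_{D^\pm}(s_\alpha\cdot\lambda)=-1-v_{D^\mp}(\lambda).\tag{3}$$
We put $\mathcal B(\gamma)=\emptyset$ if $\gamma\in\Sigma$ is not a simple root.

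**(F3) Local structure** ([BLV]). For affine $X$, let $Q=LU_Q$ be the standard parabolic whose Levi factor $L$ has the roots orthogonal to $\mathfrak a$. Then $Q$ stabilizes $X^\circ$ and all lines $\mathbb Cf_\lambda$. There is a $U_Q$-equivariant isomorphism $X^\circ\cong U_Q\times T_X$, where $T_X=\operatorname{Hom}(\Lambda,\mathbb C^*)$ and the projection to $T_X$ is given by the $f_\lambda$.

**(F4) Harish-Chandra isomorphism** ([K2]). For any smooth spherical variety $O$, not necessarily affine, the eigenvalues on the $f_\lambda$ identify $\mathbf D(O)^G$ with the dot-invariants of its little Weyl group. Knop writes these as invariants on $\rho+\mathfrak a$. The two forms agree because his isometric action fixes $\rho-\rho_X$.

**(F5) Invariant moment map** ([K1], [K3]). Let $X$ be smooth and affine, and let $M=T^*X$. Extend $\lambda\mapsto d\log f_\lambda$ linearly to $\mathfrak a$, and define $\sigma:\mathfrak a\to M$ by $\sigma(\lambda)=d\log f_\lambda(x_0)$. Then $\sigma^*$ identifies $\mathbb C[M]^G$ with the algebra $\bar R=\mathbb C[\mathfrak a]^W$ of invariants for the linear action. The quotient map $\pi:M\to\mathfrak a/W$ is equidimensional, hence flat.

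## 3. Two constraints on semi-invariant operators

In this section $X$ is any affine spherical variety. Since $G/G'$ is a torus, $A$ is the direct sum of its $G$-weight spaces $A_\chi$.

An element of $A$ is determined by its values on the highest weight vectors $f_\lambda$. This gives the uniqueness in Theorem A. It also shows that $A_\chi=0$ unless $\chi\in\Gamma$. For $P\in A_\chi$ we have
$$Pf_\lambda=b_P(\lambda)f_{\lambda+\chi},\qquad b_P(\lambda)=(Pf_\lambda)(x_0).\tag{4}$$

If $P$ has order $d$, Leibniz's rule shows that $b_P$ is a polynomial of degree at most $d$. Its part of degree $d$ is the principal symbol of $P$ evaluated at $d\log f_\lambda(x_0)$. Taking complex powers defines $f_\lambda$ as a holomorphic germ at $x_0$ for every $\lambda\in\mathfrak a$, and (4) persists by polynomiality.

**Lemma 3.1.** *Let $D\in\mathcal B_\Gamma$. Either $D$ is $G$-stable, or $D\in\mathcal B(\alpha)$ for a simple root $\alpha\in\Sigma$. The form $v_D$ is primitive, and $[v_D]_{v_D(\chi)^-}$ divides $b_P$ for every $P\in A_\chi$.*

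*Proof.* Coroots vanish on $\Gamma$, so the alternative follows from (F2). In the second case $v_D(\alpha)=1$. In the first case the subspaces $\{\operatorname{ord}_D\ge j\}$ of $\mathbb C[X]$ are sums of modules $V_\lambda$. So $v_D(\Lambda)$ is the whole value group $\mathbb Z$.

The operator $P$ preserves the local ring of $D$. Hence $b_P(\lambda)=0$ whenever $\lambda\in\Lambda$ and $0\le v_D(\lambda)<-v_D(\chi)$. Since $v_D$ is primitive, the lattice points of each hyperplane $v_D=j$, $j\in\mathbb Z$, are Zariski dense in it. ∎

**Lemma 3.2.** *For $P\in A_\chi$ and $\gamma\in\Sigma$, the polynomial*
$$b_P\Big/\prod_{D\in\mathcal B(\gamma)}[v_D]_{v_D(\chi)^-}$$
*is invariant under the dot action of $s_\gamma$.*

*Proof.* **Case 1: $\gamma$ is not a simple root.** Choose an integral $v\in\mathcal V$ that vanishes on $\gamma$ and is negative on the rest of $\Sigma$. It filters $\mathbb C[X]$ by the subspaces $\bigoplus_{v(\lambda)\ge j}V_\lambda$.

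The associated graded algebra $C$ is a domain. It has the same $G$-module structure and the same algebra of highest weight vectors as $\mathbb C[X]$. It is therefore finitely generated and normal [Po].

We have $V_\nu\subset V_\lambda V_{\lambda'}$ in $C$ exactly when this holds in $\mathbb C[X]$ and $v(\lambda+\lambda'-\nu)=0$. By (F1), the only spherical root of $\operatorname{Spec}C$ is $\gamma$.

Let $O$ be the open $G$-orbit of $\operatorname{Spec}C$. By (F2), the eigenfunction $f_\chi$ of $O$ has no zeros or poles on $O$. It is thus a highest weight vector of weight $\chi$ in $\mathbb C[O]$, so it is $G$-semi-invariant.

Since $P$ maps $V_\lambda$ to $V_{\lambda+\chi}$ or to zero, it shifts the filtration by $v(\chi)$. It induces an operator $\operatorname{gr}P$ on $C$, of weight $\chi$, that satisfies (4) on $\Lambda^+$ with the same $b_P$. This is a differential operator, because its iterated commutators with homogeneous elements are induced by the corresponding commutators of $P$. Now $f_\chi^{-1}\operatorname{gr}P$ lies in $\mathbf D(O)^G$ and has eigenvalue polynomial $b_P$. Apply (F4).

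**Case 2: $\gamma=\alpha$ is a simple root.** Write $p=v_{D^+}(\lambda)$ and $q=v_{D^-}(\lambda)$. Label the divisors so that $m=v_{D^+}(\chi)=-v_{D^-}(\chi)\ge0$. Let $e$ be a root vector for $-\alpha$.

The orbit map $Q_\alpha\to X$ at $x_0$ is smooth. Its image meets $D^+$ and $D^-$ and no other member of $\mathcal B$. The preimages of $D^\pm$ define disjoint, reduced, nonempty divisors on $B\backslash Q_\alpha\cong\mathbb P^1$, say of degrees $k_\pm$.

For $\lambda\in\Lambda$, the function $g\mapsto f_\lambda(gx_0)$ is a rational section of a line bundle of degree $\alpha^\vee(\lambda)$. So $k_+p+k_-q=\alpha^\vee(\lambda)$. Taking $\lambda=\alpha$ gives $k_\pm=1$. Consequently there are constants $a_+\ne a_-$ with
$$f_\lambda(\exp(-te)x_0)=(1+a_+t)^p(1+a_-t)^q.$$
For small $t$, this holds for all $\lambda\in\mathfrak a$.

Suppose that $p+q=n$ is a nonnegative integer. The usual Verma module computation shows that $e^{n+1}f_\lambda$ is a $\mathfrak b$-eigenvector of weight $s_\alpha\cdot\lambda$, or zero. As $Bx_0$ is open, it is a multiple of $f_{s_\alpha\cdot\lambda}$. The multiple is
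$$\partial_t^{\,n+1}\big|_{t=0}(1+a_+t)^p(1+a_-t)^{n-p}=(a_+-a_-)^{n+1}[p]_{n+1}.$$
Indeed, both sides are polynomials in $p$ of degree $n+1$ with the same leading coefficient, and both vanish at $p=0,\dots,n$.

Since $P$ commutes with $e$, we obtain
$$[p]_{n+1}\,b_P(s_\alpha\cdot\lambda)=[p+m]_{n+1}\,b_P(\lambda).$$
Moreover $[p+m]_{n+1}[q]_m=[p]_{n+1}[-1-p]_m$, since both equal $(-1)^m[p+m]_{n+1+m}$.

For odd $n$, the polynomial $[p]_{n+1}$ is nonzero at the point $n\alpha/2$ of the hyperplane $\alpha^\vee=n$. We may therefore cancel it on that hyperplane, which gives
$$[q]_m\,b_P(s_\alpha\cdot\lambda)=[-1-p]_m\,b_P(\lambda).$$
This holds on infinitely many parallel hyperplanes, hence everywhere. By (3) it is the required invariance. ∎

Taking top degree parts, for $P\neq0$ we get
$$b_P^{\rm top}=g_\gamma\prod_{D\in\mathcal B(\gamma)}v_D^{\,v_D(\chi)^-},\qquad\text{with } g_\gamma\in\mathbb C[\mathfrak a],\quad g_\gamma\circ s_\gamma=g_\gamma.\tag{5}$$

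## 4. Semi-invariants on the cotangent bundle

In this section $X$ is smooth and affine. We compute the space $\mathbb C[M]_\chi$ of $G$-semi-invariants of weight $\chi\in\Gamma$ on $M=T^*X$.

### 4.1. A cross-section

Regard $\mathfrak a\subset\mathfrak t^*$ as a subspace of $\mathfrak g^*$. Remove from $\mathfrak a$ the hyperplanes $\alpha^\vee=0$, for roots $\alpha$ outside $L$, and the linear reflection hyperplanes of $W$. Call the complement $\mathfrak a^\circ$. *Every removed hyperplane contains $\Gamma$.*

Let $\mu:M\to\mathfrak g^*$ be the moment map. For $x\in X^\circ$ put $\mu_\lambda(x)=\mu(d\log f_\lambda(x))$. Our sign convention is
$$\langle\mu_\lambda,\eta\rangle=\eta f_\lambda/f_\lambda\qquad(\eta\in\mathfrak g).$$
The map $\mu_\lambda$ is $Q$-equivariant with values in $\lambda+\mathfrak q^\perp$.

The map $(u,\lambda)\mapsto u\lambda$ is an isomorphism $U_Q\times\mathfrak a^\circ\to\mathfrak a^\circ+\mathfrak q^\perp$. So for $\lambda\in\mathfrak a^\circ$ we can write $\mu_\lambda(x)=u_\lambda(x)\lambda$, where $u_\lambda:X^\circ\to U_Q$ is $U_Q$-equivariant. In particular each $U_Q$-orbit in $X^\circ$ meets $\mu_\lambda^{-1}(\lambda)$ exactly once.

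Put
$$\widetilde M=M\times_{\mathfrak a/W}\mathfrak a^\circ,\qquad Y=\{(y,\lambda)\in\widetilde M:\mu(y)=\lambda\},$$
$$Y^0=\{(d\log f_\lambda(x),\lambda):x\in X^\circ,\ \lambda\in\mathfrak a^\circ,\ \mu_\lambda(x)=\lambda\}\subset Y.$$
We regard functions on $X$ and on $\mathfrak a^\circ$ as functions on $Y$ by pullback. By (F3),
$$Y^0\cong T_X\times\mathfrak a^\circ,\qquad \mathbb C[Y^0]=\bigoplus_{\nu\in\Lambda}\mathbb C[\mathfrak a^\circ]f_\nu.$$

The affine variety $\widetilde M$ is étale over $M$, hence smooth and symplectic. It is connected, since $G$ is connected and $\mathbb C[\widetilde M]^G=\mathbb C[\mathfrak a^\circ]$.

The stabilizer of each $\lambda\in\mathfrak a^\circ$ is $L$, so $G\times^LY^0\to\widetilde M$ is injective. Both sides are smooth and irreducible of dimension $2\dim U_Q+2r$. Hence this map is an open immersion.

The map $G/L\times\mathfrak a^\circ\to\mathfrak g^*\times\mathfrak a^\circ$, $(gL,\lambda)\mapsto(g\lambda,\lambda)$, is injective with injective differential. It is proper, because its source is $G\times^Q(\mathfrak a^\circ+\mathfrak q^\perp)$. So it is a closed embedding.

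By density of $GY^0$, its image contains $(\mu(y),\lambda)$ for every $(y,\lambda)\in\widetilde M$. We get an equivariant map $\widetilde M\to G/L$ with fibre $Y$, and therefore
$$\widetilde M=G\times^LY.\tag{6}$$
Thus $Y$ is smooth, affine and irreducible, and $Y^0$ is open in it.

Finally, $Y$ is symplectic. Along $Y$, the root vectors outside $\mathfrak l$ span a complement to $TY$. This complement is symplectically orthogonal to $TY$, because the Hamiltonians of these root vectors vanish on $Y$.

### 4.2. The boundary divisors

**Lemma 4.1.** *Let $E\subset Y\setminus Y^0$ be a prime divisor of $Y$. The form $\xi_E(\nu)=\operatorname{ord}_Ef_\nu$ is primitive and nonnegative on $\Lambda^+$. If $\Xi_0$ is the set of these forms, then*
$$\mathbb C[Y]=\bigoplus_{\nu\in\Lambda}\mathbb C[\mathfrak a^\circ]\Big(\prod_{\xi\in\Xi_0}\xi^{\,\xi(\nu)^-}\Big)f_\nu.\tag{7}$$

*Proof.* Nonnegativity is clear. If $\xi_E=0$, then $\operatorname{ord}_E\ge0$ on $\mathbb C[Y^0]$, so its centre meets the affine open set $Y^0$. This is impossible. Write $\xi_E=m\xi$, with $\xi$ primitive and $m\ge1$.

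Choose a basis of $\Lambda$ whose dual coordinates are $\lambda_1=\xi,\lambda_2,\dots,\lambda_r$. Let $t_1,\dots,t_r$ be the corresponding functions $f_\nu$. The Liouville form is regular on $Y$, and on $Y^0$ it equals
$$\theta=\sum_i\lambda_i\,d\log t_i.$$
At the generic point of $E$ the functions $t_2,\dots,t_r$ are units, while $t_1$ has order $m$. Regularity of $\theta$ therefore forces $j=\operatorname{ord}_E\lambda_1\ge1$.

Let $z$ be a local equation of $E$. Writing $\lambda_1$ and $t_1$ as powers of $z$ times units gives
$$d\lambda_1\wedge d\log t_1=z^{j-1}(dz\wedge\eta+z\eta'),$$
with $\eta,\eta'$ regular at the generic point of $E$.

Since $Y$ is symplectic, the form $\bigwedge_i(d\lambda_i\wedge d\log t_i)$ vanishes nowhere. Hence $j=1$, and $dz\wedge d\lambda_2\wedge\dots\wedge d\lambda_r$ does not vanish identically along $E$. So $E$ dominates the hyperplane $\xi=0$, and
$$\operatorname{ord}_E(gf_\nu)=\operatorname{ord}_\xi(g)+m\,\xi(\nu)\qquad(g\in\mathbb C[\mathfrak a^\circ]).$$

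The forms $\xi$ and $-\xi$ cannot both occur, because $\Lambda^+$ spans $\mathfrak a$. For each $\xi$ that occurs, let $m_\xi$ be the largest corresponding $m$. The algebra $\mathbb C[Y]$ is normal and graded by $T$-weights. We conclude that (7) holds with exponents $m_\xi\,\xi(\nu)^-$, the product being taken over these primitive forms $\xi$.

Localize at the prime $(\xi)$ of $\mathbb C[\mathfrak a^\circ]$. The result is
$$\mathbb C[\mathfrak a]_{(\xi)}[t_1,t_1',t_2^{\pm1},\dots,t_r^{\pm1}]\big/(t_1t_1'-\xi^{m_\xi}).$$
This ring is regular at $(\xi,t_1,t_1')$ only if $m_\xi=1$. As $Y$ is smooth, the lemma follows. ∎

**Lemma 4.2.** *If $\xi\in\Xi_0\cap\mathcal V$, then $\xi=v_D$ for some $D\in\mathcal B$.*

*Proof.* Write $\xi=\xi_E$, and let $v$ be the $G$-invariant valuation with $v(f_\nu)=\xi(\nu)$. The algebra
$$\mathcal O=\{f\in\mathbb C[X^\circ]:v(f)\ge0\}$$
is $Q$-stable. Its $U_Q$-invariants are spanned by the $f_\nu$ with $\xi(\nu)\ge0$. It contains $V_\nu/f_\nu$ for all $\nu\in\Lambda^+$. By linearity in $\lambda$, it therefore contains the coordinates of every $\mu_\lambda$. So it contains $u_\lambda^*\mathbb C[U_Q]$ for $\lambda\in\mathfrak a^\circ$.

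Let $f\in\mathcal O$. Write $f(u^{-1}x)=\sum_i a_i(u)h_i(x)$, with $a_i\in\mathbb C[U_Q]$ and $h_i\in\mathcal O$. Substituting $u=u_\lambda(x)$ gives a $U_Q$-invariant element of $\mathcal O$ that agrees with $f$ on $\mu_\lambda^{-1}(\lambda)$. This holds for every $\lambda\in\mathfrak a^\circ$. Thus the pullback of $f$ to $Y^0$ involves only the $f_\nu$ with $\xi(\nu)\ge0$, and $\operatorname{ord}_Ef\ge0$.

Consider the smooth map $\phi:G\times Y\to\widetilde M\to X$, and let $\nu\in\Lambda^+$. Apply the last paragraph to a basis of $V_\nu/f_\nu$. It shows that
$$(g,y)\mapsto f_\nu(\phi(g,y))/f_\nu(y)$$
is regular on $G\times Y'$, for some open $Y'\subset Y$ meeting $E$. This function equals $1$ when $g=1$. Hence $\phi^*f_\nu$ has order exactly $\xi(\nu)$ along $G\times E$.

Since $\xi\ne0$, the divisor $G\times E$ is a component of $\phi^{-1}(D)$ for some $D\in\mathcal B$. This preimage is reduced because $\phi$ is smooth. So $v_D=\xi$. ∎

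### 4.3. The semi-invariants

For $\chi\in\Gamma$ put
$$\Xi=\{\xi\in\Xi_0:\xi|_\Gamma\ne0\},\qquad\beta_\chi=\prod_{\xi\in\Xi}\xi^{\,\xi(\chi)^-}.$$

**Proposition 4.3.** *The $\bar R$-module $\mathbb C[M]_\chi$ is free of rank one. It has a homogeneous generator $F_\chi$ with $\sigma^*F_\chi=\beta_\chi$.*

*Proof.* The module is finitely generated and graded. It is a direct summand of the flat module $\mathbb C[M]$, so it is free. By (6) and (7), restriction to $Y$ gives
$$\mathbb C[M]_\chi\otimes_{\bar R}\mathbb C[\mathfrak a^\circ]=\mathbb C[\mathfrak a^\circ]\,\beta_\chi f_\chi.$$
Hence its rank is one.

Let $F_\chi$ be a homogeneous generator. By $B$-equivariance, its restriction to $Y^0$ is $(\sigma^*F_\chi)f_\chi$. So $\sigma^*F_\chi=h_\chi\beta_\chi$ with $h_\chi$ a unit on $\mathfrak a^\circ$. No factor of $\beta_\chi$ vanishes on $\Gamma$. Thus $h_\chi$ is a polynomial, equal to a constant times a product of linear forms vanishing on $\Gamma$. We must show that it is constant.

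**Step 1: $h_{n\chi}$ is constant for some $n\ge1$.** Take $y\in M$ with closed $G$-orbit and $\pi(y)=\pi(\sigma(\chi))$. Invariant polynomials on $\mathfrak g^*$ take the same values at $\mu(y)$ and at $\chi$. Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant form. As $\chi$ is central, we have $\mu(y)=\chi+\zeta$ with $\zeta$ nilpotent.

Let $\eta\in\mathfrak g_y$. Then $\langle\mu(y),\eta\rangle=0$, because the vector field $\eta$ vanishes at the base point of the covector $y$. Also $\langle\zeta,\eta\rangle=0$, because $[\eta,\zeta]=0$ and $\zeta\in[\mathfrak g,\zeta]$. So $\chi$ vanishes on $\mathfrak g_y$, and some $n\chi$ is trivial on $G_y$.

The closed orbit $Gy$ therefore carries nowhere vanishing semi-invariants of weights $\pm n\chi$. They extend to semi-invariants on $M$ by reductivity. Hence the invariant $F_{n\chi}F_{-n\chi}$ is nonzero at $y$, and so at $\sigma(\chi)$. This gives $h_{n\chi}(\chi)\ne0$, and therefore $h_{n\chi}$ is constant.

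**Step 2: $h_\chi$ is constant.** Write $F_\chi^n=aF_{n\chi}$ with $a\in\bar R$. Since $\beta_{n\chi}=\beta_\chi^n$, the polynomial $h_\chi^n$ is a constant multiple of $a$. So $h_\chi\circ s_\gamma=\pm h_\chi$ for each $\gamma\in\Sigma$.

As $X$ is smooth and affine and $G$ is reductive, $\operatorname{gr}A_\chi=\mathbb C[M]_\chi$. Thus $F_\chi$ is the symbol of an element of $A_\chi$, and (5) applies to $h_\chi\beta_\chi$.

The fixed hyperplane of $s_\gamma$ contains $\chi$. So neither $\beta_\chi$ nor the product over $D$ in (5) vanishes identically on it. The invariant $g_\gamma$ has even order along this hyperplane, and hence so does $h_\chi$. This excludes the minus sign.

Thus $h_\chi\in\bar R$. The rational function $F_\chi/h_\chi$ has a regular $n$-th power, so it is regular. Since $F_\chi$ is a generator, $h_\chi$ is constant. Rescale $F_\chi$ to make it $1$. ∎

## 5. Proof of Theorem A

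### 5.1. Smooth $X$

Choose $P_\chi\in A_\chi$ with symbol $F_\chi$. By induction on the order, $P_\chi$ is a basis of the right $R$-module $A_\chi$. Also $b_{P_\chi}^{\rm top}=\beta_\chi$. We will show that $b_{P_\chi}=b_\chi$.

We use the following immediate observation. If $\xi$ is a primitive form on $\Lambda$ and $\xi(\chi)<0$, then
$$\xi\in\Xi\iff\xi\text{ divides }\beta_\chi.\tag{8}$$

**Step 1: every $\xi\in\Xi$ is $W$-conjugate to some $v_D$ with $D\in\mathcal B_\Gamma$.** Suppose not, and choose $\chi$ with $\xi(\chi)<0$. In the factorization (5) of $\beta_\chi$, the form $\xi$ must divide $g_\gamma$. Then so does $\xi\circ s_\gamma$. This form has the same value at $\chi$, so it lies in $\Xi$ by (8). Iterating, the whole orbit of $\xi$ lies in $\Xi$. The orbit meets $\mathcal V$, which contradicts Lemma 4.2.

**Step 2: the constant terms.** Call an affine function $\omega$ *admissible* if $\bar\omega$ is a primitive form, nonzero on $\Gamma$, and $[\omega]_{\bar\omega(\chi)^-}$ divides $b_{P_\chi}$ for all $\chi\in\Gamma$. Then $\bar\omega\in\Xi$ by (8).

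An admissible function is determined by its linear part $\xi$. To see this, take $\chi$ with $n=-\xi(\chi)>0$. Two different admissible functions with linear part $\xi$ would give more than $n$ distinct factors $\xi+c$ of $b_{P_\chi}$. But $\xi$ has multiplicity $n$ in $\beta_\chi$.

By Lemma 3.1, $v_D$ is admissible for each $D\in\mathcal B_\Gamma$. Now let $\omega$ be admissible, let $\gamma\in\Sigma$, and put $\omega'(\lambda)=\omega(s_\gamma\cdot\lambda)$. There are two cases.

- If $\bar\omega=v_D$ for some $D\in\mathcal B(\gamma)$, then $\omega=v_D$ by uniqueness. By (3), $-1-\omega'$ is admissible.
- Otherwise $[\omega]_{\bar\omega(\chi)^-}$ is coprime to the denominator in Lemma 3.2, for every $\chi$. That lemma shows that $\omega'$ is admissible.

It follows that for every $\omega\in\Phi$, either $\omega$ or $-1-\omega$ is admissible. Elements of $\Xi$ are nonnegative on $\Lambda^+$, so every $\omega\in\Phi^+$ is admissible. Together with Step 1, this shows that $\omega\mapsto\bar\omega$ is a bijection $\Phi^+\to\Xi$.

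**Step 3: conclusion.** The factors of $b_\chi$ in (1) are pairwise coprime, and each divides $b_{P_\chi}$. Both $b_\chi$ and $b_{P_\chi}$ have top part $\beta_\chi$. They are therefore equal, and we take $S_\chi=P_\chi$.

### 5.2. General $X$

Let $X_1\subset X$ be a nonempty smooth affine $G$-stable open subset. Its complement is a union of $G$-stable prime divisors $D_i$. The data $\Lambda,\Gamma,W,R$ are the same for $X$ and $X_1$, and
$$\mathbf D(X)=\{P\in\mathbf D(X_1):P\,\mathbb C[X]\subset\mathbb C[X]\}.$$
Let $\Phi'$ be the union of the dot-orbits of the $v_{D_i}$ with $D_i\in\mathcal B_\Gamma$.

If $D$ is $G$-stable, every linear conjugate of $v_D$ is nonnegative on $\Lambda^+$. Indeed $v_D\in\mathcal V$, and $\lambda-w\lambda\in\mathbb Q_{\ge0}\Sigma$ for $\lambda\in\Lambda^+$. By §5.1, the linear part of each element of $\Phi(X_1)$ has constant sign on $\Lambda^+(X_1)$. Hence $\Phi^+=\Phi^+(X_1)\cup\Phi'$.

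This union is disjoint, and its elements have distinct linear parts, for three reasons.

- Distinct $G$-stable divisors give distinct elements of $\mathcal V$, and these are not conjugate.
- If $D\in\mathcal B_\Gamma$ is not $G$-stable, then by (3) some linear conjugate of $v_D$ takes negative values on $\Lambda^+$. So $v_D$ is not conjugate to the form of a $G$-stable divisor.
- All functions in one dot-orbit agree at $-\rho_X$, so they are determined by their linear parts.

Let $S^1_\chi$ and $b^1_\chi$ be the operator and polynomial for $X_1$. Then $b_\chi=b^1_\chi b'_\chi$, where
$$b'_\chi=\prod_{\omega\in\Phi'}[\omega]_{\bar\omega(\chi)^-}$$
belongs to $R$, is squarefree, and is coprime to $b^1_\chi$.

Suppose that $S^1_\chi a$ preserves $\mathbb C[X]$, where $a\in R$. By Lemma 3.1 each $[v_{D_i}]_{v_{D_i}(\chi)^-}$ divides $a$. Since $a$ is invariant, $b'_\chi$ divides $a$.

Conversely, let $\lambda\in\Lambda^+$. The function $S^1_\chi b'_\chi f_\lambda$ is regular on $X_1$, and it is zero if some $v_{D_i}(\lambda+\chi)<0$. So it is regular on $X$. By equivariance $S^1_\chi b'_\chi$ preserves $\mathbb C[X]$.

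Thus $S_\chi=S^1_\chi b'_\chi$ is a basis of $A_\chi$ and satisfies (1).

### 5.3. The relations

Both identities in (2) follow by applying the two sides to $f_\lambda$, since
$$c_{\chi,\psi}(\lambda)=b_\chi(\lambda+\psi)\,b_\psi(\lambda)/b_{\chi+\psi}(\lambda).$$
This polynomial lies in $R$ because $S_\chi S_\psi\in A_{\chi+\psi}=S_{\chi+\psi}R$. ∎

## 6. Proof of Theorem B

**(1)** Write $\mathfrak a=\Gamma_{\mathbb C}\oplus\Gamma^\perp$. Choose linear forms $\ell_1,\dots,\ell_k$ that vanish on $\Gamma^\perp$ and form a basis of $\operatorname{Hom}(\Gamma,\mathbb Z)$.

The dot action affects only the factor $\Gamma^\perp$. Hence $R=Z'[\ell_1,\dots,\ell_k]$, where $Z'$ is the subalgebra invariant under translation by $\Gamma$. By Chevalley's theorem, $Z'$ is a polynomial ring in $r-k$ variables.

By (2), an element of $A$ commuting with all $\ell_i$ lies in $R$. It then commutes with all $S_\chi$ exactly when it lies in $Z'$. So $Z=Z'$.

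**(2)** Choose a smooth projective fan in $\Gamma_{\mathbb R}$ with two properties:

- each $\bar\omega$ is nonnegative or nonpositive on each cone;
- a set of rays spans a cone whenever every pair of them does.

To obtain one, resolve the fan cut out by the $\bar\omega$ and $\ell_i$ by star subdivisions, and then take the barycentric subdivision.

Let $\mathcal E$ be the set of primitive ray generators. Each $\chi\in\Gamma$ is uniquely a sum $\sum n_ee$, with $n_e\in\mathbb N$, supported on one cone. Put $x^\chi=\prod x_e^{n_e}$, in a fixed order. We claim that $A$ is generated by $R$ and the elements $x_e=S_e$, with defining relations
$$a\,x_e=x_e\,a(\,\cdot+e),\qquad x_ex_{e'}=x^{e+e'}c_{e,e'}\qquad(e,e'\in\mathcal E),\tag{9}$$
where $a$ runs through generators of $R$.

We have $c_{\chi,\psi}=1$ when $\chi$ and $\psi$ lie in one cone. So in $A$ we have $x^\chi=S_\chi$, and (9) holds. It remains to show that (9) reduces every word in the $x_e$ to an element of $\sum x^\chi R$.

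Let $\varphi$ be a strictly convex support function of the fan, with positive integer values on $\Gamma\setminus\{0\}$. Give $x_e$ the weight $\varphi(e)$, and argue by induction on the weight of a word.

Letters in a common cone commute by (9). If every pair of letters lies in a common cone, the word equals some $x^\chi$. Otherwise take a pair $x_e,x_{e'}$ not in a common cone, at minimal distance in the word. The letters between them commute with them, so we can make them adjacent and apply (9). After moving the coefficient to the right, we have a word of smaller weight, since $\varphi(e+e')<\varphi(e)+\varphi(e')$.

**(3)** Write $\Phi^+=\{\omega_1,\dots,\omega_n\}$ and $\iota=(\omega_1,\dots,\omega_n,\ell_1,\dots,\ell_k)$. The linear part $\bar\iota$ embeds $\Gamma$ as a direct summand of $\mathbb Z^{n+k}$. Let $K\subset(\mathbb C^*)^{n+k}$ be the subtorus on which these characters are trivial.

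Put $z^{(m)}=z^m$ for $m\ge0$ and $z^{(m)}=\partial_z^{-m}$ for $m<0$. Then
$$z^{(m)}z^{(m')}=z^{(m+m')}\kappa_{m,m'}(z\partial_z).$$
The algebra $\mathbf D(\mathbb C^n\times(\mathbb C^*)^k)^K$ is free over the polynomial ring in the $z_i\partial_{z_i}$, with basis
$$\prod_{i\le n}z_i^{(\bar\omega_i(\chi))}\prod_{j\le k}z_{n+j}^{\ell_j(\chi)}\qquad(\chi\in\Gamma).$$

Choose $\lambda_0\in\mathfrak a$ above $\mathfrak m$. By part (1), $R/\mathfrak mR=\mathbb C[\lambda_0+\Gamma_{\mathbb C}]$. The affine functions of the $z_i\partial_{z_i}$ that vanish on $\iota(\lambda_0+\Gamma_{\mathbb C})$ are central in the algebra of $K$-invariants. The quotient by them is free over $\mathbb C[\lambda_0+\Gamma_{\mathbb C}]$ on the displayed basis, with multiplication table (2). It is therefore $A/\mathfrak mA$.

**(4)** Suppose $\Gamma=\mathbb Z\chi$, with $\ell_1(\chi)=1$. Write $c_{\chi,-\chi}=u(\ell_1)$ with $u\in Z[t]$. Then $c_{-\chi,\chi}=u(\ell_1+1)$, and (9) is the presentation of $U(Z,u,1)$.

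In general, let $e_1,\dots,e_k$ generate a maximal cone. The monomials
$$S_{e_1}^{i_1}\cdots S_{e_k}^{i_k}\,\ell_1^{j_1}\cdots\ell_k^{j_k}$$
are linearly independent in $A/\mathfrak mA$. So this algebra has Gelfand–Kirillov dimension at least $2k$. A Smith algebra over $\mathbb C$ has Gelfand–Kirillov dimension $3$ [Sm]. Hence for $k\ge2$ the $Z$-algebra $A$ is not a quotient of a Smith algebra over $Z$.

**(5)** The weight $\chi_0$ of $\Delta_0$ is a nonzero element of $\Gamma$, so $k\ge1$. By part (4), $k=1$ is necessary.

Suppose $k=1$. As $\Delta_0$ is irreducible, its divisor $D_0$ has $v_{D_0}(\chi_0)=1$, and every other $v_D$ vanishes at $\chi_0$. So $\Gamma=\mathbb Z\chi_0$, and $\Phi=\Phi^+$ is the dot-orbit of $v_{D_0}$. Thus $S_{\chi_0}$ is a multiple of $\Delta_0$, and $b_{-\chi_0}=\prod_{\omega\in\Phi}\omega$.

Write $\Delta_0(\partial)=S_{-\chi_0}a$ with $a\in R$. The symbol of $a$ divides a nonzero polynomial on $V^*$, so it is a $G$-invariant polynomial on $V^*$. Since $V^*$ is multiplicity free, $a$ is constant. The Euler operator lies in $(\deg\Delta_0)\ell_1+Z$. Part (4) now gives Rubenthaler's presentation and the stated formula.

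Finally, if $V$ is irreducible, the connected centre of $G$ acts through a single character. Since $\Gamma$ embeds in the character group of the connected centre, $k\le1$. ∎

## 7. An example

Let $G=GL_n\times GL_{n-1}$ act on $V=M_{n,n-1}\oplus\mathbb C^n=M_n$, with $n\ge2$. This space has one dimensional quotient, with $\Delta_0=\det$. It is one of the examples in [R2].

By the Cauchy formula and the branching rule, in suitable coordinates $\Lambda=\mathbb Z^n\times\mathbb Z^{n-1}$ and
$$\Lambda^+=\{(p;q):p_1\ge q_1\ge p_2\ge\dots\ge q_{n-1}\ge p_n\ge0\}.$$
The forms $v_D$ are $p_i-q_i$, $q_i-p_{i+1}$ and $p_n$. None is proportional to a coroot, and $Q=B$. By (F2) every simple root lies in $\Sigma$. So $W=\mathfrak S_n\times\mathfrak S_{n-1}$, and its dot action permutes the $p_i-i$ and the $q_j-j$. The set $\Phi^+$ consists of
$$p_i+n-i,\qquad p_i-q_j+j-i\ \ (i\le j),\qquad q_j-p_i+i-j-1\ \ (j<i).$$

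Here $k=2$, and $\Gamma$ has the basis $\delta=(1^n;1^{n-1})$, $\varepsilon=(0^n;1^{n-1})$. So Rubenthaler's presentation fails for every $n\ge2$.

The algebra $A$ is generated over $R$ by $S_{\pm\delta}$ and $S_{\pm\varepsilon}$. The first pair consists of multiples of $\det$ and $\det(\partial)$. The operators of the second pair have order $\binom n2$ and commute with the first pair. Formula (2) gives
$$S_\delta S_{-\delta}=\prod_{i=1}^n(p_i+n-i),\qquad S_{-\varepsilon}S_\varepsilon=(-1)^{\binom n2}\prod_{i=1}^n\prod_{j=1}^{n-1}(p_i-q_j+j-i).$$
The first identity is Capelli's. For $n=2$, the operators $S_{\pm\varepsilon}$ are, up to scalars, the two operators of §1.1.
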